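# Classical solutions of the van Roosbroeck system for arbitrary Lipschitz heterostructures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaiser, Neidhardt and Rehberg constructed local classical solutions of the semiconductor drift–diffusion equations in two dimensions, for continuous band edges. We prove local existence and uniqueness of classical solutions in every dimension, with all material coefficients, including the band edges, merely bounded and measurable. No $W^{1,q}$ elliptic regularity is assumed. For pointwise reaction terms, bounded weak solutions are unique and classical. For Fermi–Dirac statistics and the standard recombination laws, the classical solution is global in dimensions two and three.

## 1. Introduction

Let $s_k=(-1)^k$, $k=1,2$. The unknowns are the quasi-Fermi potentials $\phi=(\phi_1,\phi_2)$ on $\Omega$ and the electrostatic potential $\psi$ on $\widehat\Omega\supset\Omega$. Put $v_k=\phi_k+s_k\psi$. The system is
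$$
\begin{gathered}
\partial_tu_k-\operatorname{div}j_k=r_k(t,\phi,\psi),\qquad -\operatorname{div}(\varepsilon\nabla\psi)=\text{doping}+u_1-u_2,\\
u_k=\beta_k(t,x,v_k):=\rho_kF_k(v_k+b_k),\qquad j_k=a_k(t,x,v_k)\nabla\phi_k,\quad a_k:=G_k(v_k+b_k)\mu_k,
\end{gathered}\tag{1}
$$
with mixed boundary conditions.

### Previous results

- Kaiser, Neidhardt and Rehberg [KNR] treat $d=2$ and $b_k\in W^{1,q}$, with $q$ slightly above 2. They obtain a unique local solution with $\partial_tu_k$ and $\operatorname{div}j_k$ continuous in $L^{q/2}$. They note (§2.3) that for non-exponential statistics, discontinuous band edges "seem to be an obstacle in whatever approach".
- Disser and Rehberg [DR] prove local well-posedness for $d=3$, with avalanche and interface recombination and without band edge offsets. They assume that the elliptic operators are isomorphisms $W^{1,q}_D\to W^{-1,q}_D$ for some $q>3$. As they remark, this typically fails when three materials meet at an edge. Meinlschmidt and Rehberg [MR] give a simpler proof for Boltzmann statistics, again assuming such an isomorphism.
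- Griepentrog and Recke [GR] construct local Hölder continuous weak solutions of nonsmooth quasilinear systems in any dimension. Their time derivative acts on a fixed multiple of a continuous unknown. System (1) does not have this form when $b_k$ jumps and $F_k$ is not exponential.
- Global weak solutions go back to Gajewski and Gröger [GG], whose uniqueness theorem for Fermi–Dirac statistics assumes extra regularity of the solution. Gajewski and Skrypnik [GS] obtain unique bounded weak solutions under structural conditions on the fluxes. Glitzky and Liero [GL] prove uniqueness for $d=2$ and constant $\rho_k,b_k$, in a model that also contains ions.

### What is new

1. Local classical solutions exist in every dimension, for $L^\infty$ band edges, and without any isomorphism hypothesis. The time derivatives of the densities are bounded, even with avalanche or interface recombination (Theorem 1).
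2. For pointwise reactions and the same materials, bounded weak solutions are unique and classical (Theorem 2).
3. For Fermi–Dirac statistics and $d=2,3$, classical solutions are global for data of any size (Theorem 3).

To my knowledge, the treatment of discontinuous band edges is new even for $d=2$.

Two limitations should be stated. Time-dependent external controls are assumed to be smoother in time than in [KNR]; this is no restriction for time-independent data. Also, Theorem 3 does not cover Boltzmann statistics, although Theorems 1 and 2 do.

The use of Morrey spaces follows [GR]. The proofs also use weighted Hölder norms in time [Lu], Angenent's parameter trick [An], the logarithmic method of Moser and Kruzhkov, a convexity argument of Alt and Luckhaus [AL], and the free energy method of [GG].

## 2. Hypotheses and results

**(H1)** $\Omega\subset\widehat\Omega\subset\mathbb R^d$, $d\ge2$, are bounded Lipschitz domains. The Dirichlet part $D\subset\partial\Omega$ is closed, and $\mathcal H^{d-1}(D\cap B_r(x))\gtrsim r^{d-1}$ for $x\in D$, $r\le1$. The same holds for $\widehat D\subset\partial\widehat\Omega$.

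**(H2)** $\varepsilon,\mu_1,\mu_2$ are real, bounded, measurable, uniformly elliptic matrices, and $\varepsilon$ is symmetric. Moreover $0\le\varepsilon_\Gamma\in L^\infty(\partial\widehat\Omega)$, and either $\widehat D\neq\emptyset$ or $\varepsilon_\Gamma\ne0$.

**(H3)** $F_k,G_k\in C^2(\mathbb R)$ and $F_k,F_k',G_k>0$.

Let $V=\{z\in H^1(\Omega):z|_D=0\}$. Hats denote the corresponding spaces on $\widehat\Omega$. Functions are extended by zero, and $\Omega_r(x)=\Omega\cap B_r(x)$. By $\operatorname{div}f$ we mean the functional $\zeta\mapsto-\int f\cdot\nabla\zeta$ on $V$, so natural boundary conditions are built in. The operator $P:\widehat V\to\widehat V^*$ is given by the coercive form $\int\varepsilon\nabla z\cdot\nabla\zeta+\int_{\partial\widehat\Omega}\varepsilon_\Gamma z\zeta$.

**Spaces.** Gradients are measured in a space $Y$. The main choice is the Morrey space $M_\alpha$, $0<\alpha<1$, with norm
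$$\|f\|_{M_\alpha}=\sup_{x,\,r>0}r^{1-\alpha-d/2}\|f\|_{L^2(B_r(x))}.$$
To cover the abstract reaction terms of [KNR], we also allow $Y=L^q$ with $q>d$, and then put $\alpha=1-d/q$. In both cases $L^\infty\subset Y\subset M_\alpha\subset L^2$. Let
$$E=\{z\in H^1(\Omega):\nabla z\in Y\},\qquad \|z\|_E=\|z\|_Y+\|\nabla z\|_Y .$$
By Morrey's lemma, $E\subset C^\alpha(\overline\Omega)$. We call $Y$ *admissible* for a coercive operator $\mathcal A$ if
$$\|\mathcal A^{-1}(g+\operatorname{div}f)\|_E\lesssim\|g\|_Y+\|f\|_Y .$$

Put $\theta=\alpha/2$. For $\ell\in V^*$ let
$$\|\ell\|_{(\delta)}=\inf\{\delta\|g\|_Y+\|f\|_Y:\ell=g+\operatorname{div}f\},\qquad \|\ell\|_{\mathcal R}=\sup_{0<\delta\le1}\delta^{-\alpha}\|\ell\|_{(\delta)} .$$
The second norm defines a Banach space $\mathcal R\subset V^*$. For $T\le1$ and $h:(0,T]\to Z$ put
$$|h|_{\gamma,\sigma;Z}=\sup_t\frac{\|h(t)\|_Z}{t^\sigma}+\sup_{s<t}\frac{\|h(t)-h(s)\|_Z}{t^{\sigma-\gamma}(t-s)^\gamma},$$
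$$|\cdot|_{\mathbb F}=|\cdot|_{\theta,0;Y},\quad |\cdot|_{\mathbb G}=|\cdot|_{\theta+\frac12,\frac12;Y},\quad |\cdot|_{\mathbb B}=|\cdot|_{\theta,0;L^\infty},\quad |w|_{\mathbb X}=|\nabla w|_{\mathbb F}+|w|_{\mathbb G}.$$

**Data.** Let $\Phi_k$ extend the Dirichlet values of $\phi_k$. Let $\psi_*$ be the potential created by the doping and the applied voltages alone.

**(H4)** $\rho_k,b_k\in C^{1,1}_{\rm loc}([0,\infty);L^\infty)$, and $\rho_k$ has a positive lower bound on bounded time intervals. The functions $\Phi_k$ and $\psi_*$ are $C^{1,1}_{\rm loc}$ in time with values in $E$ and $\widehat E$. The initial values satisfy $\phi_k^0\in E$ and $\phi^0_k-\Phi_k(0)\in V$.

**(H5)** $r_k:[0,\infty)\times E^2\times\widehat E\to\mathcal R$ is Lipschitz on bounded sets.

By Lemma 4 below, if $Y=M_\alpha$ and $\alpha$ is small, $\mathcal R$ contains $L^p$ for any given $p>d/2$, products of two elements of $Y$, and bounded densities on Lipschitz hypersurfaces. So (H5) allows quadratic gradient terms, avalanche generation and interface recombination. If $Y=L^q$, then $\mathcal R\supset L^{q/2}$, the target space in [KNR].

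The initial potential is $\psi^0=\psi_*(0)+z$, where $z$ solves $Pz=N(x,z)$ and $N=u_1-u_2$ is nonincreasing in $z$. The functions $\pm\|N(\cdot,0)\|_\infty P^{-1}1$ are bounded super- and subsolutions. Hence there is exactly one bounded solution. It determines $v_k^0$, $u_k^0$, $j_k^0$ and $a_k^0=a_k(0,\cdot,v_k^0)$.

A *bounded weak solution* on $[0,T]$ is a bounded pair $(\phi,\psi)$ with $\phi_k-\Phi_k\in L^2(0,T;V)$, $u_k\in H^1(0,T;V^*)$ and
$$u_k'=\operatorname{div}j_k+r_k,\qquad u_k(0)=u_k^0,\qquad \psi=\psi_*+P^{-1}(u_1-u_2).$$
We call it *classical* if
$$
\begin{gathered}
(\phi,\psi)\in C([0,T];L^\infty)\cap L^\infty(0,T;E^2\times\widehat E)\cap C^1((0,T];E^2\times\widehat E),\\
u_k\in C^1((0,T];L^\infty),\qquad \|u_k'(t)\|_\infty\lesssim t^{\alpha/2-1},\qquad j_k\in C^1((0,T];Y).
\end{gathered}\tag{2}
$$
If $r_k$ is continuous with values in some $L^p$, then (2) gives $\operatorname{div}j_k=u_k'-r_k\in C((0,T];L^p)$. This is the property from which [KNR] derive the integral balance laws.

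**Theorem 1.** *Assume (H1)–(H5), with one of the following choices of $Y$.*

- *(a) $Y=M_\alpha$ with $\alpha\le\alpha_*$. Here $\alpha_*>0$ depends only on the geometry and on the ellipticity bounds of $\varepsilon$ and $a_k^0$.*
- *(b) $Y=L^q$, $q>d$, provided it is admissible for $P$ and for $1-\operatorname{div}a_k^0\nabla$.*

*Then for all small $T>0$ there is exactly one solution with $|\phi-\phi^0|_{\mathbb X}+|\psi-\psi^0|_{\mathbb X}<\infty$, and it is classical. If $\operatorname{div}j_k^0\in\mathcal R$ for $k=1,2$, then also $j_k\in C([0,T];Y)$.*

Case (a) is available for every geometry and all coefficients. Case (b) is the functional setting of [KNR] and [DR].

The next two theorems assume (H1)–(H3) and the following.

**(H6)** (H4) holds with $Y=M_{\alpha_0}$ for some $\alpha_0>0$. The reactions are functions $r_k(t,x,\phi_1,\phi_2,\psi)$, measurable in $x$. On bounded sets they are bounded and Lipschitz in the other variables, uniformly in $x$.

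Then (H4) and (H5) hold for every $M_\alpha$ with $\alpha\le\alpha_0$. Any $\phi^0\in W^{1,q}$, $q>d$, with the right boundary values is allowed. "Classical" now means (2) for some such $\alpha$. In particular, $\partial_tu_k$ and $\operatorname{div}j_k$ belong to $C((0,T];L^\infty)$.

**Theorem 2.** *On any interval $[0,T]$ there is at most one bounded weak solution. If it exists, it is classical.*

**Theorem 3.** *Assume in addition that $\nabla\Phi_k$ is bounded on bounded time intervals, and that the following hold.*

- *For some $m>0$ with $(d-2)m<2$,*
$$F_k(-\infty)=0,\quad |F_k''|\lesssim F_k'\lesssim G_k\lesssim F_k,\quad F_k'(s)\approx e^s\ (s\le1),\quad F_k'(s)\approx s^{m-1}\ (s\ge1).$$
- *$r_1=r_2=r_0\,(1-e^{\phi_1+\phi_2})+g_0$, where $0\le r_0\lesssim1+u_1+u_2$ and $0\le g_0\lesssim1$.*

*Then a unique classical solution exists on every interval $[0,T]$.*

The Fermi–Dirac integral satisfies the first condition with $m=3/2$, for both $G_k=F_k$ and $G_k=F_k'$. So $d=2,3$ are covered. Shockley–Read–Hall, radiative and Auger recombination have the form $\tilde r\,u_1u_2(e^{-\phi_1-\phi_2}-1)$ with $0\le\tilde r\lesssim1+u_1+u_2$. They satisfy the second condition because $F_k(s)\lesssim e^s$.

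## 3. Elliptic estimates

The norm of $Y$ is a translation invariant lattice norm, so $\|K*h\|_Y\le\|K\|_1\|h\|_Y$. For a function or measure $\nu$ put
$$I_\delta\nu(x)=\int_{|x-y|<\delta}|x-y|^{1-d}\,d|\nu|(y).$$
The cone condition gives, for $0<\delta\le1$,
$$|z(x)|\lesssim I_\delta(\nabla z)(x)+\delta^{-d}\int_{\Omega_\delta(x)}|z|\lesssim I_\delta\big(|\nabla z|+|z|/\delta\big)(x).\tag{3}$$
Summing over dyadic annuli, we obtain
$$\|z\|_\infty\lesssim\delta^\alpha\|\nabla z\|_Y+\min\big(\delta^{\alpha-1}\|z\|_Y,\ \delta^{-d/2}\|z\|_2\big).\tag{4}$$

**Lemma 4.** *Let $0<\delta\le1$ and let $\nu$ be a finite measure on $\overline\Omega$.*

- *(a) $\|\nu\|_{(\delta)}\lesssim\|I_\delta\nu\|_Y$.*
- *(b) If $|\nu|(B_r)\le r^{d-2+2\alpha}$ for all balls, then $\|I_\delta\nu\|_{M_\alpha}\lesssim\delta^\alpha$. If $q>d$, then $\|I_\delta h\|_q\lesssim\delta^{1-d/q}\|h\|_{q/2}$.*
- *(c) For $z\in H^1(\Omega)$, $\int W^2z^2\lesssim\|W\|_{M_\alpha}^2\big(\delta^{2\alpha}\|\nabla z\|_2^2+\delta^{2\alpha-2}\|z\|_2^2\big)$.*

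*Proof.* (a) By (3), $|\int\zeta\,d\nu|\lesssim\int_\Omega(|\nabla\zeta|+|\zeta|/\delta)I_\delta\nu$ for smooth $\zeta$. The Hahn–Banach theorem in $L^1(I_\delta\nu\,dx)$ gives $\nu=g+\operatorname{div}f$ with $|f|+\delta|g|\lesssim I_\delta\nu$.

(b) The growth condition gives
$$\int_{B_\delta(x)}|x-y|^{2-d-\alpha}\,d|\nu|(y)\lesssim\delta^\alpha.\tag{5}$$
By Cauchy–Schwarz, $(I_\delta\nu)^2\lesssim\delta^\alpha K*|\nu|$, where $K=|x|^{\alpha-d}1_{B_\delta}$ has $\|K\|_1\approx\delta^\alpha$. Integrate over a ball. The second assertion is Young's inequality.

(c) Likewise $(I_\delta\nabla z)^2(x)\lesssim\delta^\alpha\int_{B_\delta(x)}|x-y|^{2-d-\alpha}|\nabla z(y)|^2dy$. Square the first inequality of (3), integrate against $W^2dx$, and use (5). ∎

We use De Giorgi's estimate for the mixed problem [St] in the following form. There is $\gamma_*>0$, depending only on the geometry and the ellipticity bounds of $a$, such that
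$$\int_{\Omega_r(x)}|\nabla h|^2\lesssim(r/R)^{d-2+2\gamma_*}\int_{\Omega_R(x)}|\nabla h|^2\qquad(r\le R\le R_0)\tag{6}$$
whenever $h\in V$ and $\int a\nabla h\cdot\nabla\zeta=0$ for all $\zeta\in V$ vanishing outside $B_R(x)$. Under (H1), it also follows in the usual way from local boundedness, Caccioppoli's inequality and the time-independent case of Lemma 9. The proof of that lemma does not use (6).

**Lemma 5.** *There is $\alpha_*>0$, depending only on the geometry and the ellipticity bounds, such that $M_\alpha$ is admissible for $1-\operatorname{div}a\nabla$ and for $P$ whenever $\alpha\le\alpha_*$. The constant is uniform over all $a$ with these bounds.*

*Proof.* Take $\alpha_*<\min(\gamma_*,1/2)$. Let $z-\operatorname{div}a\nabla z=g+\operatorname{div}f$ with $\|f\|_Y+\|g\|_Y=1$. Compare $z$ with the function $h$ as in (6) that equals $z$ outside $B_R$. Since $\|z-h\|_2\lesssim R\|\nabla(z-h)\|_2$, we get
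$$\int_{\Omega_r}|\nabla z|^2\lesssim(r/R)^{d-2+2\gamma_*}\int_{\Omega_R}|\nabla z|^2+R^{d-2+2\alpha}+R^2\int_{\Omega_R}z^2 .$$
Suppose that $\int_{\Omega_R}z^2\lesssim R^\lambda$ for all balls. Campanato's iteration lemma gives $\int_{\Omega_R}|\nabla z|^2\lesssim R^{\min(\lambda+2,\,d-2+2\alpha)}$. By (3) with $\delta=1$, $\int_{\Omega_R}z^2$ obeys the same bound. Starting from $\lambda=0$, we reach $\|z\|_E\lesssim1$ in finitely many steps.

The operator $P-(1-\operatorname{div}\varepsilon\nabla)$ sends $z$ to the measure $z\varepsilon_\Gamma\,d\mathcal H^{d-1}-z\,dx$. By Lemma 4 and Arzelà–Ascoli, it is compact from $\widehat E\cap\widehat V$ to the space normed by $\|\cdot\|_{(1)}$. Since $P$ is injective, the Fredholm alternative proves the claim for $P$. ∎

For the rest of this section and in Section 4, $L=-\operatorname{div}a\nabla$, the space $Y$ is admissible for $1+L$, and $c\in L^\infty$ has a positive lower bound. Constants depend on $a$ and $c$ only through their bounds and the admissibility constant.

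**Lemma 6.** *There is $\vartheta>0$ with the following property. If $|\arg\lambda|\le\pi/2+\vartheta$, $\delta=|\lambda|^{-1/2}\le1$ and $(\lambda c+L)z=g+\operatorname{div}f$, then*
$$\|\nabla z\|_Y+\delta^{-1}\|z\|_Y\lesssim\|f\|_Y+\delta\|g\|_Y .$$

*Proof.* The form of $L$ is sectorial. So for small $\vartheta$ the solution $z\in V$ exists and is unique, and $z\in E$ by the Fredholm alternative. Put $U=|\nabla z|+|z|/\delta$ and $H=|f|+\delta|g|$.

*Scales above $\delta$.* Test with $\bar z\,e^{-c_0|x-y|/\delta}$, where $c_0>0$ is small. Sectoriality and absorption give
$$A(y)^2:=\delta^{-d}\int_{B_{3\delta}(y)}U^2\lesssim\delta^{-d}\int e^{-c_0|x-y|/\delta}H(x)^2\,dx .$$
The map $h\mapsto\||h|^{1/2}\|_Y^2$ is a translation invariant norm. Hence
$$\|A\|_Y+\delta^{1-\alpha}\|A\|_\infty\lesssim\|H\|_Y.\tag{7}$$

*Scales below $\delta$.* Let $B=B_\delta(y)$, and let $\eta$ be a cutoff that equals 1 on $B$ and is supported in $2B$. Then
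$$(1+L)(\eta z)=\operatorname{div}(\eta f-za\nabla\eta)+h,\qquad |h|\lesssim\delta^{-1}(U+H)1_{2B}.$$
Admissibility and Lemma 4(a) give
$$\|1_BU\|_Y\lesssim\|1_{2B}H\|_Y+\delta^{-1}\|1_{2B}z\|_Y+\|I_1h\|_Y .$$
Let $0<\kappa<1$. Estimate $z$ by the first inequality of (3), with radius $\kappa\delta$. For the last term use
$$I_1h\le I_{\kappa\delta}h+C_\kappa\|h\|_1(\delta+|\cdot-y|)^{1-d}.$$
By scaling, $\|1_B\|_Y\approx\delta^{1-\alpha}$ and $\|(\delta+|\cdot|)^{1-d}\|_Y\approx\delta^{2-d-\alpha}$. Therefore
$$\|1_BU\|_Y\le C\kappa\|1_{3B}U\|_Y+C_\kappa\big(\|1_{3B}H\|_Y+\delta^{1-\alpha}A(y)\big).$$

If $Y=L^q$, take the $L^q$ norm in $y$, choose $\kappa$ small, absorb and use (7). If $Y=M_\alpha$, take the supremum in $y$ instead. This controls balls of radius at most $\delta$. For $r>\delta$, use $\int_{B_r}U^2\lesssim\int_{B_{2r}}A^2$ and (7). ∎

## 4. The linear parabolic problem

The following inequalities hold uniformly in $T\le1$. The first is (4) with $\delta=\sqrt t$, and the others follow from it and from the definitions.
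$$
\begin{gathered}
|w|_{\theta,\alpha/2;L^\infty}\lesssim|w|_{\mathbb X},\qquad |w|_{\mathbb B}\lesssim T^{\alpha/2}|w|_{\mathbb X},\qquad |g|_{\mathbb F}\le T^{1/2}|g|_{\mathbb G},\\
|hf|_{\mathbb F}\lesssim|h|_{\mathbb B}|f|_{\mathbb F},\qquad |hg|_{\mathbb G}\lesssim|h|_{\mathbb B}|g|_{\mathbb G}+|h|_{\mathbb G}|g|_{\mathbb B}.
\end{gathered}\tag{8}
$$

**Lemma 7.** *Let the operators $K(t):Z\to Z'$ satisfy $\|K^{(i)}(t)\|\lesssim t^{\nu-i}$ for $i=0,1,2$. Let $0\le\gamma<1$, $0<\gamma+\nu<1$ and $\sigma,\sigma+\nu\ge0$. For continuous $h$ put*
$$K[h](t)=K(t)h(t)+\int_0^tK'(t-s)\big(h(s)-h(t)\big)\,ds .$$
*Then $|K[h]|_{\gamma+\nu,\sigma+\nu;Z'}\lesssim|h|_{\gamma,\sigma;Z}$, uniformly in $T$.*

*Proof.* Let $|h|_{\gamma,\sigma;Z}=1$. The bound $\|K[h](t)\|\lesssim t^{\sigma+\nu}$ is immediate. It remains to treat increments between $t$ and $t'=t-e$ with $e\le t/4$. Put $N=t^{\sigma-\gamma}$ and $p=t-2e$. For $\tau\in\{t,t'\}$,
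$$
\begin{aligned}
K[h](\tau)={}&K(\tau)h(t')+K(\tau-p)\big(h(\tau)-h(t')\big)+\int_p^\tau K'(\tau-s)\big(h(s)-h(\tau)\big)ds\\
&+\int_0^pK'(\tau-s)\big(h(s)-h(t')\big)ds .
\end{aligned}
$$
The second and third terms are $O(Ne^{\gamma+\nu})$. The increment of the first term is $O(e\,t^{\sigma+\nu-1})$. The increment of the last term is $O\big(Ne\int_e^\infty s^{\gamma+\nu-2}ds\big)$. Both are $O(Ne^{\gamma+\nu})$. ∎

Let $\mathbb H$ be the Banach space of triples $\mathbf h=(f,g,\ell)$, with $\ell:(0,T]\to\mathcal R$ continuous, under the norm
$$\|\mathbf h\|=|f|_{\mathbb F}+|g|_{\mathbb G}+T^\theta\sup_t\|\ell(t)\|_{\mathcal R}.$$
The symbol $o(1)$ refers to $T\to0$.

**Proposition 8.** *For $\mathbf h\in\mathbb H$, the problem*
$$y'+Lw=\operatorname{div}f+\ell,\qquad y=cw+g,\qquad y(0)=0$$
*has a unique solution $w\in L^2(0,T;V)$. It satisfies*
$$|w|_{\mathbb X}\lesssim\|\mathbf h\|,\qquad |P^{-1}y|_{\mathbb X}\le o(1)\|\mathbf h\|.$$

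The function $g$ needs no spatial regularity. This is what will allow discontinuous band edges.

*Proof.* Uniqueness is the energy estimate in $L^2(c\,dx)$. For $i\ge-1$ let
$$S_i(t)=\frac1{2\pi \mathrm i}\int\lambda^ie^{\lambda t}(\lambda c+L)^{-1}d\lambda,$$
taken over the boundary of $\{|\arg\lambda|\le\pi/2+\vartheta,\ |\lambda|\ge1/t\}$. Then $S_i'=S_{i+1}$, and $cS_0(t)$ is the analytic semigroup on $V^*$ generated by $-Lc^{-1}$, with domain $cV$. Lemma 6 gives
$$\|\nabla S_i(t)\ell\|_Y+t^{-1/2}\|S_i(t)\ell\|_Y\lesssim t^{-1-i}\|\ell\|_{(\sqrt t)}.$$
Define $w=S_{-1}[\operatorname{div}f+\ell]-S_0[g]$. Lemma 7 yields $|w|_{\mathbb X}\lesssim\|\mathbf h\|$ when applied with the following parameters.

| input | $(\gamma,\sigma)$ | $\nu$ for $\nabla w$ | $\nu$ for $w$ |
|---|---|---|---|
| $f$ | $(\theta,0)$ | $0$ | $1/2$ |
| $g$ | $(\theta+1/2,\,1/2)$ | $-1/2$ | $0$ |
| $\ell$ | $(0,0)$ | $\theta$ | $\theta+1/2$ |

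The first term of $w$ is Duhamel's formula. The second is $-z'$, where $cz'+Lz=g$ and $z(0)=0$. Since $g-cz'=Lz$ has derivative $Lz'$, the function $w$ solves the problem.

For the second estimate, (8) gives $|\nabla P^{-1}y|_{\mathbb F}\lesssim|y|_{\mathbb F}\lesssim T^{1/2}\|\mathbf h\|$. Next, for each $\kappa>0$,
$$\|P^{-1}y\|_Y\le\kappa\|y\|_Y+C_\kappa\|y\|_{V^*}.$$
Indeed, a sequence that is bounded in $Y$ and tends to 0 in $V^*$ tends weakly to 0 in $L^2$. Its image under $P^{-1}$ is bounded in $C^\alpha$, so the image tends to 0 uniformly. Finally, the equation gives $\|y'\|_{V^*}\lesssim T^{-\theta}\|\mathbf h\|$. Hence
$$|P^{-1}y|_{\mathbb G}\lesssim(\kappa+C_\kappa T^{1/2-\theta})\|\mathbf h\|.$$
Since $\theta<1/2$, this proves the claim. ∎

## 5. Proof of Theorem 1

In both cases $Y$ is admissible for $P$ and $1-\operatorname{div}a_k^0\nabla$; in case (a) this is Lemma 5.

**Existence.** Let $c_k=\partial_v\beta_k(0,\cdot,v_k^0)$. Given $\mathbf h\in\mathbb H^2$, let $w_k,y_k$ be given by Proposition 8 with coefficients $c_k,a_k^0$. Put
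$$\xi=P^{-1}(y_1-y_2),\qquad\phi=\phi^0+\Phi-\Phi(0)+w,\qquad\psi=\psi^0+\psi_*-\psi_*(0)+\xi,$$
$$\mathcal N(\mathbf h)_k=\Big(a_k(t,v_k)\nabla\phi_k-a_k^0\nabla w_k,\ \ \beta_k(t,v_k)-u_k^0-c_kw_k,\ \ r_k(t,\phi,\psi)\Big).\tag{9}$$
At a fixed point, $y_k=u_k-u_k^0$ and (1) holds. Conversely, a solution in the stated class defines a fixed point through (9).

Fix $N\ge1$ and take $\mathbf h,\tilde{\mathbf h}$ of norm at most $N$. We drop the index $k$ and write $\Delta$ for differences. We have $|v-v^0|_{\mathbb X}\lesssim N$, so $|v-v^0|_{\mathbb B}=o(1)$ by (8). The first two components of $\Delta\mathcal N$ are
$$\big(a(t,v)-a^0\big)\nabla\Delta w+\big(a(t,v)-a(t,\tilde v)\big)\nabla\tilde\phi
\qquad\text{and}\qquad(\bar c-c)\Delta v+s\,c\,\Delta\xi,$$
where $\bar c=\int_0^1\partial_v\beta(t,\tilde v+\tau\Delta v)\,d\tau$. The functions $a$, $\partial_va$ and $\partial_v\beta$ are locally Lipschitz in $(t,v)$, uniformly in $x$. Therefore
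$$|a(t,v)-a^0|_{\mathbb B}+|\bar c-c|_{\mathbb B}=o(1),\qquad|\bar c-c|_{\mathbb G}\lesssim N,\qquad|a(t,v)-a(t,\tilde v)|_{\mathbb B}\lesssim|\Delta v|_{\mathbb B}.$$
Also $|\Delta v|_{\mathbb B}+|\Delta\xi|_{\mathbb X}\le o(1)\|\Delta\mathbf h\|$, and the third component of $\mathcal N$ carries the factor $T^\theta$. By (8) and (H5),
$$\|\Delta\mathcal N\|\le o(1)\|\Delta\mathbf h\|\quad\text{on each fixed ball.}\tag{10}$$

The norm $\|\mathcal N(0)\|$ is bounded uniformly in $T$. So for small $T$, $\mathcal N$ is a contraction of a suitable ball into itself. The existence time is bounded below in terms of the norms and bounds of the data and the admissibility constants.

**Uniqueness.** The norms do not increase when $T$ decreases. By (10), any two solutions therefore agree near $t=0$. Admissibility survives $L^\infty$-small changes of the coefficient, by a Neumann series. So for small $T$ it holds for $a_k(t,v_k(t))$ at every $t\le T$ along the constructed solution. We can then repeat the argument from the last time at which the two solutions agree.

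**Differentiability.** For $l\in[1/2,1]$, the pair $(\phi,\psi)(lt)$ solves the system with data
$$\rho(lt),\quad b(lt),\quad\Phi(lt),\quad\psi_*(lt),\quad l\mu,\quad l\,r(lt,\cdot).$$
It corresponds to a fixed point $\mathbf h^l$ of the map $\mathcal N^l$ built from these data and the same $c_k,a_k^0$. The norms $\|\mathbf h^l\|$ are bounded uniformly in $l$.

By (H4), differences such as $b(lt)-b(t)$ vanish at $t=0$ and have Lipschitz constant $O(1-l)$ in $t$. Hence (8) and (H5) give $\|\mathcal N^l(\mathbf h^l)-\mathcal N(\mathbf h^l)\|\lesssim1-l$. After shrinking $T$, (10) yields $\|\mathbf h^l-\mathbf h^1\|\lesssim1-l$, and so
$$|\phi(l\,\cdot)-\phi|_{\mathbb X}+|\psi(l\,\cdot)-\psi|_{\mathbb X}\lesssim1-l.\tag{11}$$

Thus the difference quotients of $W(\tau)=(\phi,\psi)(e^\tau)$ are locally bounded in $C^\theta$, with values in $E^2\times\widehat E$. Each quotient is within $O(e^\theta)$ of its average over $[\tau-e,\tau]$. As the step tends to 0, this average converges to $(W(\tau)-W(\tau-e))/e$. So the quotients are locally uniformly Cauchy, and $W\in C^1$.

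By (11) and the first inequality of (8), $t\|(\phi,\psi)'(t)\|_\infty\lesssim t^{\alpha/2}$. The chain rule gives the rest of (2).

**Continuity at $t=0$.** Suppose $\operatorname{div}j^0\in\mathcal R$, and let $(f,g,\ell)$ be the fixed point. The triple $(f-j^0,\,g,\,\ell+\operatorname{div}j^0)$ produces the same $w$. Since
$$f-j^0=(a-a^0)\nabla\phi+a^0\nabla(\Phi-\Phi(0)),$$
the estimates above show that this triple has norm $o(1)$. Hence $\|\nabla w(t)\|_Y\to0$ as $t\to0$. ∎

## 6. Bounded classical solutions can be continued

From now on we assume (H6). We decrease $\alpha_0$ so that $M_\alpha$ is admissible for $P$ for all $\alpha\le\alpha_0$.

### 6.1 The free energy

Put
$$\chi_k=v_k+b_k,\quad H_k(\chi)=\int_0^\chi sF_k'(s)\,ds\ge0,\quad\psi^\circ=\psi-\psi_*,\quad\tilde b_k=b_k+s_k\psi_*+\Phi_k,$$
$$\mathcal E=\tfrac12\langle P\psi^\circ,\psi^\circ\rangle+\sum_k\int\big(\rho_kH_k(\chi_k)-u_k\tilde b_k\big).$$
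Test the continuity equations with $\phi_k-\Phi_k=\chi_k-s_k\psi^\circ-\tilde b_k$. For a classical solution this gives
$$\mathcal E'+\sum_k\int j_k\cdot\nabla(\phi_k-\Phi_k)=\sum_k\int\Big(r_k(\phi_k-\Phi_k)-\rho_k'\big(\chi_kF_k(\chi_k)-H_k(\chi_k)\big)-u_k\tilde b_k'\Big).\tag{12}$$

### 6.2 A growth lemma

Move a point of $\overline\Omega$ to the origin and dilate by $1/R$, where $R\le R_0$. In the dilated domain, Lemma 4(c) and Sobolev's inequality hold with uniform constants. By (H1) there is also a fixed $\Lambda\ge2$ such that
$$\inf_{s\in\mathbb R}\|z-s\|_{L^2(\Omega_2)}\lesssim\|\nabla z\|_{L^2(\Omega_\Lambda)}.$$
If $0\in D$ and $z=0$ on $D\cap B_\Lambda$, one may take $s=0$.

**Lemma 9.** *In such a domain, let $y\in C^1([-1,0];H^1\cap L^\infty(\Omega_{2\Lambda}))$ satisfy $0\le y\le4$ and*
$$c(t,x,y)\,\partial_ty-\operatorname{div}(a\nabla y)=\operatorname{div}f+h$$
*against test functions in $V$ supported in $B_{2\Lambda}$. Assume that $a(t,x)$ is bounded and elliptic, that $c\approx1$ is Lipschitz in $y$, and that*
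$$|\partial_tc|+|h|+\|f(t)\|_{M_{\alpha_0}}\le\kappa .$$
*Assume also one of the following.*

- *(i) $D\cap B_{2\Lambda}=\emptyset$, and $y(-1)\ge1$ on at least half of $\Omega_1$.*
- *(ii) $0\in D$, and $y\ge1$ on $[-1,0]\times(D\cap B_{2\Lambda})$.*

*If $\kappa$ is small, depending only on the structural constants, then $y\ge\kappa$ on $[-\frac14,0]\times\Omega_{1/2}$.*

*Proof.* Let $N=\log(1/\kappa)$. For $\kappa\le\lambda\le1$ define $Z(s)=\log(\lambda/s)+s/\lambda-1$ for $s<\lambda$, and $Z(s)=0$ otherwise. Then $(Z')^2\le Z''\le\kappa^{-2}$ for $s\ge\kappa$. For $p\ge1$ put
$$z=z_\lambda=Z(y+\kappa)\in[0,N],\qquad\Theta(y)=(1+z)^p-1,\qquad J=\int_y^1c(t,x,s)|\Theta'(s)|\,ds\approx\Theta .$$
Then $\partial_yJ=c\,\Theta'$. Each of the quantities
$$(\Theta')^2/\Theta'',\qquad\kappa^2\Theta'',\qquad\kappa|\Theta'|,\qquad\kappa\Theta$$
is at most $Cp^2(1+z)^{p-1}$.

Let $\eta$ be a cutoff. The test function $\Theta'(y)\eta^2$ is allowed in both cases. Young's inequality gives
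$$\frac d{dt}\int J\eta^2+c_0\int\Theta''|\nabla y|^2\eta^2\le C\int\Theta\eta|\partial_t\eta|+Cp^2\int(1+z)^{p-1}\big(|\nabla\eta|^2+\eta^2+\eta^2|f/\kappa|^2\big).\tag{13}$$
We have $\Theta''|\nabla y|^2\ge4|\nabla(1+z)^{p/2}|^2$. Lemma 4(c) absorbs the term containing $f$, at the cost of a factor $p^{2/\alpha_0}$. Moser's iteration therefore gives
$$\sup_{[-1/4,0]\times\Omega_{1/2}}z_\lambda\lesssim1+\|z_\lambda\|_{L^2((-1,0)\times\Omega_1)},\tag{14}$$
uniformly in $\kappa$ and $\lambda$.

Now take $p=\lambda=1$ and $\eta$ independent of time. Then $\Theta''|\nabla y|^2\ge|\nabla z_1|^2$, and the right side of (13) is bounded. Hence
$$\int_{-1}^0\int_{\Omega_\Lambda}|\nabla z_1|^2\lesssim N.\tag{15}$$

In case (ii), Poincaré's inequality, (14) and (15) give $z_1\lesssim\sqrt N$ on the small cylinder. But $y\le\kappa$ implies $z_1\ge N-2$. This is impossible for large $N$.

In case (i), put $\bar c(x)=c(0,x,0)$. We have $|c(t,x,s)-\bar c(x)|\lesssim s+\kappa$ and $(s+\kappa)|Z'(s+\kappa)|\le1$. Hence $J=\bar cz_1+O(1)$. Take $\eta=1$ on $B_1$, supported in $B_2$. By (13),
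$$\int\bar c\,\eta^2z_1(t)\le\int\bar c\,\eta^2z_1(-1)+C\le(1-c_1)N\int\bar c\,\eta^2+C$$
with a structural constant $c_1\in(0,1)$, because $z_1(-1)=0$ on half of $\Omega_1$. Poincaré's inequality and (15) now give
$$\big\|(z_1-(1-c_1)N)_+\big\|_{L^2((-1,0)\times\Omega_1)}\lesssim\sqrt N .$$
Choose $\lambda=\kappa^{1-c_1}$. Then $z_\lambda\le(z_1+1-(1-c_1)N)_+$, so (14) gives $z_\lambda\lesssim\sqrt N$ on the small cylinder. But $y\le\kappa$ implies $z_\lambda\ge c_1N-2$. This is again impossible for large $N$. ∎

### 6.3 Continuation

**Proposition 10.** *Given $M$ and $T_1$, the following holds for $Y=M_\alpha$ and every sufficiently small $\alpha$. Let $T^*\le T_1$. Suppose that a solution is classical on $[0,T]$ for each $T<T^*$ and satisfies $|\phi|,|\psi|\le M$. Then it extends as a classical solution beyond $T^*$.*

*Proof. Step 1: $\psi$ is Hölder continuous.* Since $u$ is bounded, $\nabla\psi$ is bounded in $M_{\alpha_0}$. By (12), $\nabla\phi\in L^2((0,T^*)\times\Omega)$, so $u'\in L^2(0,T^*;V^*)$. Cutting off $\zeta\in H^1(\Omega)$ at distance $\delta$ from $\partial\Omega$ gives
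$$\Big|\int(u(t)-u(s))\zeta\Big|\lesssim\big(|t-s|^{1/2}\delta^{-1}+\delta^{1/2}\big)\|\zeta\|_{H^1}.$$
Thus $\psi$ is $C^{1/6}$ in time with values in $H^1$. By (4), it is jointly Hölder continuous in $(t,x)$. So the boundary values $\Phi_k+s_k\psi$ of $v_k$ on $D$ have a parabolic Hölder exponent $\gamma_0\le\alpha_0$, depending only on $\alpha_0$ and $d$.

*Step 2: $v=v_k$ is Hölder continuous.* It solves
$$\partial_v\beta\;\partial_tv-\operatorname{div}(a\nabla v)=-\operatorname{div}(s_ka\nabla\psi)+r-\partial_t\beta,\tag{16}$$
where $\partial_t\beta$ is taken at fixed $v$. Let $t_0\in[T^*/2,T^*)$ and $Q_R=(t_0-R^2,t_0]\times\Omega_R(x_0)$, with $R$ small. Let $\omega$ be the oscillation of $v$ on $Q_{2\Lambda R}$. Assume that $x_0\in D$ or $B_{2\Lambda R}(x_0)\cap D=\emptyset$.

Rescale the two functions $4(\sup v-v)/\omega$ and $4(v-\inf v)/\omega$, whose sum is 4. For both, the quantity that Lemma 9 requires to be at most $\kappa$ is $O(R^{\alpha_0}/\omega)$. Their oscillation on $D$ is $O(R^{\gamma_0}/\omega)$. So if $\omega\ge KR^{\gamma_0}$ with $K$ large, Lemma 9 applies to one of them. In every case,
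$$\operatorname{osc}_{Q_{R/2}}v\le(1-\kappa/4)\operatorname{osc}_{Q_{2\Lambda R}}v+KR^{\gamma_0}.$$
For a general $x_0$, iterate this first at a nearest point of $D$, down to the scale $\operatorname{dist}(x_0,D)$, and then at $x_0$. This gives
$$\|v(t)-v(s)\|_\infty\le C|t-s|^\gamma\qquad(T^*/2\le s,t<T^*).\tag{17}$$
The exponent $\gamma\in(0,1)$ depends only on $M$, $T_1$ and the data. In particular it does not depend on $\alpha$.

*Step 3: a bound in $E$.* Let $\alpha\le\min(\alpha_0,\alpha_*,2\gamma)$, where $\alpha_*$ belongs to the ellipticity bounds determined by $M$ and $T_1$. Use the notation of Section 5 with initial time $t_0=T^*-\tau$, on an interval of any length $T<\tau$. The fixed point $\mathbf h=(f,g,\ell)$ has finite norm, and
$$f=(a-a^0)\nabla w+a\nabla\big(\phi(t_0)+\Phi-\Phi(t_0)\big).$$
By (17), $|a-a^0|_{\mathbb B}\lesssim\tau^\gamma$, and pointwise in $x$,
$$|g(t)-g(s)|\lesssim\tau^\gamma|w(t)-w(s)|+|\xi(t)-\xi(s)|+|t-s|.$$
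The reactions are bounded. Therefore
$$\|\mathbf h\|\le C\tau^\gamma|w|_{\mathbb X}+C|\xi|_{\mathbb X}+C\big(1+\|\phi(t_0)\|_E\big).$$
By Lemma 5, the constants here and in Proposition 8 are independent of $t_0$ and $T$. Fix $\tau$ so small that the first two terms are at most $\frac12\|\mathbf h\|$, and let $T\to\tau$. We obtain $\sup_{t<T^*}\|\phi(t)\|_E<\infty$.

Theorem 1, started at times close to $T^*$, now has a uniform existence time. By uniqueness, it continues the solution. ∎

## 7. Proof of Theorem 2

We first show that a classical solution $(\phi,\psi)$ coincides with any bounded weak solution $(\tilde\phi,\tilde\psi)$. Write $\Delta\phi=\tilde\phi-\phi$, and similarly for the other quantities. Put $y=\tilde u-u$.

Both solutions are bounded. We may therefore change $F_k$ outside a compact interval so that $\beta_k(t,x,\cdot)$ has a bi-Lipschitz $C^2$ inverse $e_k(t,x,\cdot)$ on $\mathbb R$. Define
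$$\mathcal K(t,z)=\sum_k\int_\Omega\int_0^{z_k}\big[e_k(t,u_k(t)+s)-e_k(t,u_k(t))\big]ds\,dx+\tfrac12\big\langle z_1-z_2,P^{-1}(z_1-z_2)\big\rangle .$$
This functional is convex in $z$ and comparable to $\|z\|_2^2$. Its gradient at $z=y(t)$ is $\Delta\phi(t)\in V^2$. The first derivatives of $e_k$ in $t$ and $u$ are locally Lipschitz in $u$. So for uniformly bounded $z$,
$$|\partial_t\mathcal K(t,z)|\lesssim\big(1+\|u'(t)\|_\infty\big)\|z\|_2^2 .$$

Extend $y$ and $\mathcal K(t,y(t))$ by zero for $t\le0$. Convexity gives
$$\mathcal K(t,y(t))-\mathcal K(t,y(t-h))\le\langle y(t)-y(t-h),\Delta\phi(t)\rangle .$$
Divide by $h$, integrate in $t$ and let $h\to0$. For almost every $t$,
$$\mathcal K(t,y(t))\le\int_0^t\langle y',\Delta\phi\rangle+C\int_0^t\big(1+\|u'\|_\infty\big)\|y\|_2^2 .$$

We have $\|\Delta\phi\|_2+\|\Delta\psi\|_{H^1}\lesssim\|y\|_2$. The equations and Lemma 4(c), with $W=|\nabla\phi_k|$ and $\delta$ small, give
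$$\langle y',\Delta\phi\rangle\le-c_0\|\nabla\Delta\phi\|_2^2+C\sum_k\int|\nabla\phi_k|^2|\Delta v_k|^2+C\|y\|_2^2\le C\|y\|_2^2 .$$
By (2), $\|u'\|_\infty$ is integrable in time. Gronwall's lemma gives $y=0$, so the two solutions agree.

Now take any bounded weak solution on $[0,T]$. Let $M$ bound it and the initial values. Choose $\alpha$ small enough for Theorem 1(a) and for Proposition 10 with $T_1=T$. The classical solution agrees with the weak one as long as both exist, so it is bounded by $M$ there. By Proposition 10, it exists on all of $[0,T]$. Thus every bounded weak solution is classical, and any two agree. ∎

## 8. Proof of Theorem 3

Fix $T_1$. By Theorems 1 and 2 and Proposition 10, it suffices to bound $|\phi|$ and $|\psi|$ for classical solutions on subintervals of $[0,T_1]$. The bound must depend only on $T_1$ and the data, and not on $\alpha$.

**The electrostatic potential.** Put $p_0=1+1/m$, so that $p_0>d/2$. The hypotheses give
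$$1+H_k(\chi_k)\approx1+(\chi_k)_+^{m+1}\approx1+u_k^{p_0},\qquad|\chi_kF_k(\chi_k)|\lesssim1+H_k(\chi_k).$$
In (12) we have $-j_k\cdot\nabla(\phi_k-\Phi_k)\le CG_k|\nabla\Phi_k|^2\le Cu_k$.

Put $S=\phi_1+\phi_2=v_1+v_2$. The product $(1-e^S)(S-\Phi_1-\Phi_2)$ is bounded above. Hence
$$\sum_kr_k(\phi_k-\Phi_k)\le C(1+u_1+u_2+S_+)\le C(1+H_1+H_2).$$
Thus $\mathcal E'\le C(\mathcal E+C)$, and $u_k$ is bounded in $L^{p_0}$ uniformly in time.

By Lemmas 4 and 5, $W=|\nabla\psi|$ is bounded in $M_{\alpha_1}$, where $\alpha_1=\min\big(\alpha_0,\,1-\frac d{2p_0}\big)>0$. Likewise $\psi$ is bounded in $L^\infty$.

**The densities.** Put $n_k=F_k(v_k)$. The functions $\log F_k$ and $\log F_k'$ are Lipschitz, so $n_k\approx u_k$. Dropping the index, (16) becomes
$$c(t,x,n)\,\partial_tn-\operatorname{div}(A\nabla n)=-\operatorname{div}(s\,a\nabla\psi)+r-\partial_t\beta,$$
where $c=\rho F'(v+b)/F'(v)$ and $A=a/F'(v)$. The hypotheses give
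$$c\approx1,\qquad|\partial_tc|\lesssim1,\qquad A\ge c_0>0,\qquad|a|+|\partial_t\beta|\lesssim n .$$
Since $\psi$ is bounded, there is $K\ge1$ with $1/K\le n_k\le K$ on $D$ and at $t=0$.

Let $z=(n-K)_+$ or $z=(1/n-K)_+$, and let $\Theta(n)=z^p$ with $p\ge2$. In both cases $\Theta'(n)\in V$, and
$$\Theta''|\nabla n|^2\ge2|\nabla z^{p/2}|^2,\qquad n^2\Theta''+n|\Theta'|\lesssim p^2(1+z^p).$$
The function $J=\int_1^nc(t,x,s)\Theta'(s)\,ds$ is comparable to $z^p$, and $|\partial_tJ|\lesssim z^p$ at fixed $n$.

First take $z_k=(n_k-K)_+$. Then $\Theta'\ge0$ and $r\le C(1+z_1+z_2)$. Testing with $\Theta'(n_k)$ and summing over $k$ gives
$$\frac d{dt}\sum_k\int J_k+c_0\sum_k\int|\nabla z_k^{p/2}|^2\le Cp^2\sum_k\int(1+W^2)(1+z_k^p).$$
By Lemma 4(c),
$$\frac d{dt}\sum_k\int J_k+\frac{c_0}2\sum_k\int|\nabla z_k^{p/2}|^2\le Cp^{2/\alpha_1}\Big(1+\sum_k\int z_k^p\Big),\qquad z_k(0)=0.\tag{18}$$
Let $X_p=1+\sum_k\iint z_k^p$. Gronwall's lemma bounds $X_2$. The parabolic Sobolev inequality and (18) give
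$$X_{p(1+2/d)}\le\big(Cp^{2/\alpha_1}X_p\big)^{1+2/d}.$$
Iteration bounds $z_k$ in $L^\infty$. So $n_k$ and $v_k$ are bounded above.

It follows that $n_k\approx e^{v_k}$, and therefore $r\ge-r_0e^{v_1+v_2}\ge-Cn_k$. Now take $z_k=(1/n_k-K)_+$. Then $\Theta'\le0$ and $(r-\partial_t\beta)\Theta'\le Cn|\Theta'|$. So (18) holds again, and the same iteration bounds $1/n_k$.

Thus $v_k$ is bounded on both sides, and so is $\phi_k=v_k-s_k\psi$. ∎
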